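\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\def\is{\textsc{max independent set}}
\def\wis{\textsc{max weight independent set}}
\def\pr{\noindent\textbf{Proof. }}
\def\fdm{\hfill$\blacksquare$\medskip}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\erf}{erf}

\title{\textbf{Sweeping algorithms for weighted and unweighted \is{} in graphs of small degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgeois, Escoffier, Paschos and van Rooij (2009) solve \is{} in time $O^*(1.0854^n)$ in graphs of maximum degree~3 and in connected graphs of average degree at most~3. We show that in maximum degree~3, time $O^*(1.0849^n)$ suffices even with arbitrary real vertex weights. The best bound for such weights was $O^*(1.1018^n)$ (Gaspers, 2026). In maximum degree~4 we lower the weighted bound from $O^*(1.1858^n)$ to $O^*(1.1706^n)$.

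Without weights, we obtain $O^*(1.0787^n)$ in connected graphs of average degree at most~3. For maximum degree 4, 5 and~6 we obtain $O^*(1.1331^n)$, $O^*(1.1625^n)$ and $O^*(1.1818^n)$, and for arbitrary graphs $O^*(1.1986^n)$.

The algorithms are deterministic and use exponential space. Recently announced subexponential algorithms for \#3-SAT would supersede the unweighted bounds but, as far as we know, not the weighted ones.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ have $n$ vertices and $m$ edges. In \is{} one looks for a largest set of pairwise non-adjacent vertices. In \wis{} the vertices carry real weights, which we only add, subtract and compare, and one looks for a heaviest such set. The notation $O^*$ hides polynomial factors.

Bourgeois, Escoffier, Paschos and van Rooij~\cite{BEPR} solve \is{} in time $O^*(c^n)$, with $c=1.0854$, $1.1571$, $1.1969$ and $1.2149$, in connected graphs of average degree at most 3, 4, 5 and~6. Faster branching algorithms for bounded maximum degree and for arbitrary graphs followed \cite{XN3,IJ,XN4,XN5,XN,CGHMZ}. They rely on reductions, such as vertex folding, that fail for general weights. For weighted graphs of maximum degree~3, dynamic programming over path decompositions gives $c=1.1225$~\cite{FH}, which Gaspers~\cite{Gas} recently lowered to $1.1018$.

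Our main result, Theorem~\ref{thw3}, takes the weighted problem below the unweighted bound of~\cite{BEPR} in maximum degree~3. The same method gives all the following values of~$c$.

\begin{center}
\begin{tabular}{l|l|l|l}
weights & graphs & earlier & here\\ \hline\hline
real & maximum degree 3 & 1.1018 \cite{Gas} & 1.0849\\
real & maximum degree 4 & 1.1858 \cite{Gas} & 1.1706\\ \hline
unit & connected, average degree 3 & 1.0854 \cite{BEPR} & 1.0787\\
unit & maximum degree 4 & 1.1374 \cite{CGHMZ} & 1.1331\\
unit & maximum degree 5 & 1.1737 \cite{XN5} & 1.1625\\
unit & maximum degree 6 & 1.1893 \cite{XN} & 1.1818\\
unit & maximum degree 7 & 1.1970 \cite{XN} & 1.1923\\
unit & arbitrary & 1.1996 \cite{XN} & 1.1986
\end{tabular}
\end{center}

Three qualifications apply to the unweighted rows.
\begin{itemize}
\item In maximum degree~3, our $1.0787$ is below the deterministic $1.0821$ of~\cite{IJ} but above the randomized $1.07625$ of~\cite{CGHMZ}.
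\item Robson's unpublished report~\cite{Rob} claims $1.1889$ for arbitrary graphs, which is below our last two rows.
\item Two 2026 preprints, by OpenAI and by Anthropic, claim a subexponential algorithm for \#3-SAT (see \cite[Section~1.2]{Gas}). If they are correct, then \is{} takes time $2^{o(n)}$.
\end{itemize}
We know of no reduction that carries this last claim to arbitrary weights. Section~\ref{secshort} carries it to integer weights of $o(n)$ bits, and nothing else in the paper depends on it.

The method is as follows. A dynamic program that sweeps a cut through the graph ordinarily pays one bit for each cut edge, to say which end is forbidden. Call an edge \emph{free} if neither end is in the optimal solution. For a free edge both answers are right, so a suitable small family of answers pays nothing for it. If there are few free edges, then the graph is nearly bipartite and another algorithm is fast. In degree~3 we save more by encoding neighboring cut edges jointly.

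The cuts come from the Gaussian waves of \cite{CGHV,HV}. Lichev and Mitsche~\cite{LM} improved such cuts locally in random cubic graphs, and the use of Gaussian sweeps in exact algorithms is due to Gaspers~\cite{Gas}. Our families of answers are lopsided universal families, as in~\cite{FLPS}. Balancing an independent set algorithm against a vertex cover algorithm is done in \cite{IJ,HN}. A few constants below are values of explicit one-dimensional integrals, obtained by quadrature.

\section{Dynamic programming along a sweep}

We break ties between vertex sets of equal weight by the sum of $2^{-i}$ over their members~$v_i$. The optimal solution $I$ is then unique. We write $\alpha=|I|$, and $f$ for the number of free edges. The logarithm $\log$ is binary.

\subsection{Frontiers}

A \emph{star} consists of a center $v$, a nonempty set $S\subseteq N(v)$ of leaves, and two prices $a,b$ with $2^{-a}+2^{-b}=1$. Its edges join $v$ to~$S$. It \emph{costs} $a$ if $v\in I$, $b$ if $S$ meets $I$, and nothing otherwise.

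A \emph{frontier} consists of:
\begin{itemize}
\item two disjoint sets $A,C\subseteq V$;
\item stars that together contain every edge between $A$ and $V\setminus(A\cup C)$;
\item a polynomial-time function $c$ on the independent subsets of $C$, such that $\sum_X2^{-c(X)}\leq1$. When $C=\emptyset$ we take $c=0$.
\end{itemize}
Its cost is $c(I\cap C)$ plus the costs of its stars.

A \emph{sweep} is a sequence of frontiers at times $0,\dots,T$, with $A_0=\emptyset$, no stars at time~0, and $A_T\cup C_T=V$. It has \emph{step} at most $s$ if, at each time $t\geq1$, at most $s$ elements in total join $A$, $C$ and the set of stars. Elements may also leave.

\begin{lem}\label{lemdp}
Fix $T$ and a finite set of prices. Suppose we are given a sweep with $O(n)$ stars and step at most $s$, and a number $K=O(n)$. In time $2^{o(n)}(2^{K+s}+2^{|C_0|})$ we can compute an independent set that equals $I$ whenever all frontiers cost at most~$K$.
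\end{lem}

\pr A \emph{choice} declares each star open or closed. It is \emph{right} if it opens the stars with center in $I$ and closes those with a leaf in~$I$.

Group the stars by their prices and by the set of times at which they are present. Split the groups into $O(n/\log n)$ blocks of at most $\log n$ stars each. For each block, guess the numbers $i$ and $j$ of stars that must be open and closed. There are at most $3^{\log n}$ requirements with these numbers. Opening each star independently with probability $2^{-a}$ meets any one of them with probability $2^{-ai-bj}$. So the greedy algorithm finds, in polynomial time, a family of $O(2^{ai+bj}\log n)$ choices that meets them all.

Also guess $\lceil c_t(I\cap C_t)\rceil$ for every~$t$. Discard the guesses that give some frontier a cost above $K+1$. There remain $2^{o(n)}$ guesses, which we try in turn.

A \emph{state} at time $t$ consists of an independent set $X\subseteq C_t$ with $c_t(X)$ at most the guessed value, and one member of the family of each block present. There are at most $2^{K+o(n)}$ states. An independent set $J\subseteq A_t$ \emph{fits} a state if it avoids $N(X)$, the centers of closed stars and the leaves of open stars.

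For each state we store the heaviest fitting set found. At time~0 we enumerate the subsets of $C_0$ and store the empty set. To pass from $t-1$ to $t$, we take each stored pair, drop what has left, and extend $X$, $J$ and the choice to the new elements in at most $2^s$ ways. Finally we output the heaviest set $J\cup X$ at time~$T$. The running time is as stated.

Now take the right guess, fix a right member of each family, and follow the states with $X=I\cap C_t$. If $J$ fits such a state, then no edge joins $J$ to $I\setminus A_t$. Indeed, its end in $I$ would be in $X$, or the center of an open star, or a leaf of a closed star, and in each case the other end is excluded from~$J$. By optimality of $I$, the heaviest fitting set is therefore $I\cap A_t$. By induction on $t$, it is generated and stored.~\fdm

\subsection{From the regular tree to arbitrary graphs}

Place independent standard Gaussian vectors at the vertices of the infinite $d$-regular tree. A \emph{rule} gives each vertex and edge $x$ a label $y_x\in\{-1,0,1\}$ that is a measurable function of the vectors within bounded distance. It must commute with automorphisms, and negating all vectors must negate all labels.

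Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum. A \emph{test} is a function $\psi$ of the labels of a vertex, its edges and its neighbors, such that
$$\psi(-y)=\psi(y),\qquad \psi(y\wedge y')+\psi(y\vee y')\leq\psi(y)+\psi(y').$$
For example, the maximum minus the minimum of a set of these labels is a test. So are the following, for an edge $uv$:
\begin{equation}\label{eqtests}
\one[y_v=0],\qquad \one[y_uy_v=-1],\qquad \one[y_uy_v=-1]-\one[y_u=y_v=0].
\end{equation}
Indeed, convex functions of $y_u-y_v$ satisfy the inequality, and functions of one label satisfy it with equality. The last two functions in~(\ref{eqtests}) equal $\max(|y_u-y_v|-1,0)$ and $(|y_u-y_v|-\one[y_u=0]-\one[y_v=0])/2$.

\begin{lem}\label{lemtr}
For every rule $y$ and $\epsilon>0$ there is a $T$ such that every $d$-regular graph has random labelings $y^0,\dots,y^T$, using only labels that $y$ uses, with these properties:
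\begin{enumerate}
\item $y^0\leq0\leq y^T$, and each label changes with probability at most $\epsilon$ at each time;
\item $\E\psi(y^t)\leq\E\psi(y)$ for every test $\psi$, at every vertex and time;
\item each label is a function of independent uniform variables $\xi_u\in[0,1]$ placed at the vertices within bounded distance, and only finitely many such functions occur over all graphs.
\end{enumerate}
\end{lem}

\pr We first work on the tree. Let $Z,Z'$ be two independent copies of the Gaussian input, and let $y(\theta)$ be the rule applied to $Z\cos\theta+Z'\sin\theta$. Follow $y(0)\wedge y(\theta)$ as $\theta$ goes from $\pi$ to~0, and then $y(0)\vee y(\theta)$ as it returns to~$\pi$. This path starts at $-|y(0)|$ and ends at $|y(0)|$. It is continuous in probability, as one sees by approximating the rule in $L^1$ by continuous functions. A fine enough subdivision thus gives property~1. Negating $(Z,Z')$ shows that $\psi(y(0)\wedge y(\theta))$ and $\psi(y(0)\vee y(\theta))$ have equal means. These means sum to at most $2\E\psi(y)$, which gives property~2.

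Now view the tree as the universal cover of the graph. Let $\omega_u$ collect the Gaussian variables on the lifts of the vertex~$u$. For a function $F$ with finitely many values, let $R_uF$ be the $\xi_u$-quantile of $F$ as a function of $\omega_u$, all other arguments being fixed. Then $R_uF$ has the same law as~$F$. Lorentz's inequality~\cite{Lor} says that, for given marginals, the mean of a submodular function is smallest when all coordinates are quantiles of one uniform variable. So applying $R_u$ to all labels does not increase the mean of a test, or of $|y_x^t-y_x^{t-1}|$.

Apply $R_u$ for all vertices $u$, in a fixed order. Two lifts of a vertex or edge differ by a deck transformation, which only permutes the variables inside each~$\omega_u$. Such a permutation does not affect quantiles. Hence all lifts receive the same function of~$\xi$, which we take as the label in the graph. Properties 1 and~2 are retained, if we start from $\epsilon/2$. Finally, $R_u$ does nothing to a function that does not depend on~$\omega_u$. Each label's function is thus determined by an ordered ball of bounded radius, which gives property~3.~\fdm

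\subsection{Removing the randomness}\label{secderand}

A graph of maximum degree $d$ is an induced subgraph of a $d$-regular graph with $O(n)$ vertices: repeatedly double it and join the two copies of each vertex of degree below~$d$. So Lemma~\ref{lemtr} labels it too.

In every application, $A_t$ will consist of the vertices labeled~$1$ and $C_t$ of those labeled~$0$. The cost of a frontier will be bounded by a sum of $O(n)$ bounded local functions of the labels. The step will be at most a constant times the largest number of labels changed at one time.

Approximate the finitely many functions in property~3 by functions of a bounded number of bits of each~$\xi_u$. Draw these bits from a $k$-wise independent sample space of polynomial size~\cite{ABI}, for a large constant~$k$. The sums bounding the costs, the numbers of changed labels and $|C_0|$ all have variance $O(n)$. By Chebyshev's inequality, at some sample point they are all within $\epsilon n$ of their means. We run Lemma~\ref{lemdp} at every sample point where the step and $|C_0|$ obey these bounds, and keep the best output.

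Consequently, \emph{if $|C_0|$ and the sums bounding the costs all have mean at most $\theta n$, then $I$ is found deterministically in time $O^*(2^{(\theta+\epsilon)n})$, for any fixed $\epsilon>0$.}

\subsection{Gaussian waves}

On the $d$-regular tree, consider the sums $\sum_u(d-1)^{-\mathrm{dist}(u,v)/2}Z_u$ over the ball of radius $R$ around~$v$. After normalization, they converge in law as $R\to\infty$ to the \emph{wave} $(X_v)$ of \cite{CGHV,HV}. This is the centered Gaussian process whose correlation at distance $k$ is
$$\rho_k=\bigl(1+k(d-2)/d\bigr)(d-1)^{-k/2}.$$
We describe our rules in terms of waves. Each label will almost surely be determined by finitely many signs of nonzero linear forms and finitely many coin flips. Truncating the exploration and substituting the finite sums therefore gives true rules, whose local probabilities are arbitrarily close to those we compute. Coin flips are made by comparing absolute values of auxiliary Gaussians, so negation does not affect them.

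Two centered Gaussians of correlation $\rho$ have opposite signs with probability $\arccos(\rho)/\pi$. The \emph{density} of a configuration is its expected number of occurrences per vertex.

\section{Graphs of degree at most 3}

\subsection{The cut defined by the wave}

Let $d=3$, so that $\rho_1=2\sqrt2/3$, $\rho_2=5/6$ and $\rho_3=1/\sqrt2$. Scale the wave to have variance~12. The covariances show that it can be generated outwards from an edge. The values $x,y$ at the ends of that edge have probability density
\begin{equation}\label{eqdens}
\frac1{8\pi}\exp\Bigl(-\frac38(x^2+y^2)+\frac{xy}{\sqrt2}\Bigr).
\end{equation}
When $v$ has been reached from $u$, its two other neighbors take the values
\begin{equation}\label{eqrec}
\sqrt2X_v-X_u/2\pm Z,
\end{equation}
where $Z$ is a new standard Gaussian.

An edge is \emph{cut} if the wave has opposite signs at its ends. The values at the neighbors of $v$ sum to $2\sqrt2X_v$, so $v$ has at most two cut edges. The cut edges thus form disjoint paths, which we call \emph{chains}. By~(\ref{eqrec}), a chain continues for two more edges with conditional probability at most $\Pr(|Z'|>\sqrt2|Z|)<1$. So chains are finite.

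Let $N_j$ be the density of paths made of $j$ cut edges. A \emph{link} is an uncut edge both of whose ends lie on chains of length~1.

\begin{lem}\label{lemnum}
We have $N_1=0.162260\ldots$, $N_2=0.044876\ldots$, $N_3<0.0186$ and $N_4>0.0068$. The density of links lies between $0.27(N_3+0.0368)$ and $0.0627$.
\end{lem}

\pr Put $\theta_k=\arccos\rho_k$. The formula for opposite signs gives $N_1=3\theta_1/(2\pi)$ and $N_2=3(2\theta_1-\theta_2)/(2\pi)$.

\medskip\noindent\textbf{Three edges.}
Let $X_1,\dots,X_4$ be the values along a path, scaled to variance~1. Let $q(c)$ be the probability of the signs $-+-+$ when the correlation of $X_1$ and $X_4$ is changed to~$c$. Then $N_3=12q(\rho_3)$. Given $X_1=X_4=0$, the variables $(X_2\pm X_3)/\sqrt2$ are independent, with variances
$$V_\pm=1\pm\rho_1-\frac{(\rho_1\pm\rho_2)^2}{1\pm c}.$$
By Plackett's identity~\cite{Pla}, $-q'(c)$ is the density of $(X_1,X_4)$ at the origin times the conditional probability of $X_3<0<X_2$. At $c=\rho_3+1/12$ we have $V_-=0$. There $X_2-X_3$ is a positive multiple of $X_1-X_4$, so $q=0$. Hence
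$$N_3=\frac6{\pi^2}\int_{\rho_3}^{\rho_3+1/12}\frac{\arctan\sqrt{V_-/V_+}}{\sqrt{1-c^2}}\,dc\approx0.01857.$$

\noindent\textbf{Four edges.}
There are 12 paths of length~4 per vertex, and two alternating sign patterns. By (\ref{eqdens}) and~(\ref{eqrec}),
$$N_4=\frac{24}{8\pi(2\pi)^{3/2}}\int_{\mathbb{R}_+^5}e^{-Q(x)/2}\,dx.$$
The matrix of the quadratic form $Q$ has diagonal $(1,3,\frac{13}4,3,1)$, first off-diagonal $(\sqrt2,\frac3{\sqrt2},\frac3{\sqrt2},\sqrt2)$, second off-diagonal $(\frac12,\frac12,\frac12)$, and zeros elsewhere. Rescale the variables to get a form $\tilde Q$ with unit diagonal, and integrate along rays. This gives $N_4=\E[\tilde Q(U)^{-5/2}]/(16\pi^2\sqrt{13})$, with $U$ uniform on the standard simplex. Since $\E U_i^2=1/15$ and $\E U_iU_j=1/30$, we have $\E\tilde Q(U)<0.581$. Jensen's inequality yields $N_4>0.0068$.

\medskip\noindent\textbf{Links.}
Let $N'$ be the density of paths of three edges that are cut, uncut and cut, in this order. A path of three edges has an odd number of cut edges with probability $\theta_3/\pi=1/4$. Expanding this event by inclusion--exclusion gives
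$$N'=6N_1-4N_2+N_3-3/4=N_3+0.04405\ldots$$
The density of links is at most $N'<0.0627$.

For the lower bound, consider an uncut edge $uv$, say with $X_u=y>0$ and $X_v=x>0$. Put $h=\sqrt2y-x/2$. Then $u$ has two cut edges exactly when $|Z|<-h$. In that case put $s=-h>0$. Now $v$ has at most one cut edge, and has one exactly when $|Z'|>2\sqrt2s+7y/2$. Since (\ref{eqdens}) is at most $1/(8\pi)$, such edges $uv$ have density at most
$$\frac6{8\pi}\int_0^\infty\!\!\int_0^\infty\sqrt{\frac2\pi}\,s\,\Pr\Bigl(|Z'|>2\sqrt2s+\frac72y\Bigr)\,2\,ds\,dy=\frac1{28\pi^2}.$$
Each is counted twice in~$N'$. So the uncut edges with exactly one cut edge at each end have density at least $N'-1/(14\pi^2)>N_3+0.0368$.

Given $x$, $y$ and that $u$ has exactly one cut edge, the far end of that edge has value $-\zeta_h$. Here $\zeta_h$ is $|Z|-h$ conditioned on $|Z|>|h|$. The chain stops there with probability $\E\erf(\zeta_h+y/\sqrt8)$, and $y/\sqrt8\geq\max(h,0)/4$. The variable $\zeta_h$ decreases stochastically with~$h$. On the ranges $h\leq\frac12$, $\frac12\leq h\leq1$, $1\leq h\leq2$ and $h\geq2$, the probability is therefore at least
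\begin{gather*}
\E\erf(\zeta_{1/2})\approx0.53,\qquad \E\erf(\zeta_1+\tfrac18)\approx0.56,\\
\E\erf(\zeta_2+\tfrac14)\approx0.57,\qquad \erf(\tfrac12)>0.52,
\end{gather*}
respectively. The two sides of $uv$ are independent given $x$ and $y$, and $0.52^2>0.27$.~\fdm

\subsection{Two rules}

Only vertex labels matter in this section. A \emph{jump} is an edge whose ends are labeled $1$ and~$-1$.

\medskip\noindent\textbf{Rule 1.}
Label each vertex by the sign of the wave. Orient each chain $v_0,\dots,v_\ell$ at random, and negate the labels of its inner vertices $v_{\ell-1},v_{\ell-3},\dots$

\medskip
Every jump is now the third edge of a negated vertex, or the edge $v_0v_1$ of a chain of odd length. So a chain accounts for at most $\lceil\ell/2\rceil$ jumps. Let $W$ be the density of chains counted with multiplicity $\lceil\ell/2\rceil$, and put
$$w=N_1-N_2+N_3-N_4/2.$$
A chain contributes 1 to $N_1-N_2$. It contributes 1 to $w$ if $\ell\leq2$, and $(\ell+1)/2$ otherwise. Hence
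\begin{equation}\label{eqw}
0.117<N_1-N_2\leq W\leq w<0.13259.
\end{equation}

\noindent\textbf{Rule 2.}
Apply Rule~1, and then change the following labels to~0.
\begin{itemize}
\item In each chain of odd length at least~3, change $v_1$ and~$v_2$.
\item Take an independent wave $X'$. In each chain $uv$ of length~1, \emph{mark} the end where $X$ has the sign of $X'_u+X'_v$. Change both ends of each link whose ends are both marked.
\end{itemize}

Let $D$ be the density of the chains in the first item, and $L$ that of the links in the second. For the two chains at a link, the sums $X'_u+X'_v$ have correlation $(\rho_1+2\rho_2+\rho_3)/(2+2\rho_1)=(2+\sqrt2)/4$. So both ends are marked with probability $0.4127\ldots$ By Lemma~\ref{lemnum},
\begin{equation}\label{eqL}
L\geq0.11(N_3+0.0368),\qquad B:=D+L<0.045.
\end{equation}
Vertices labeled~0 have some density $z\leq2B$, and edges between two of them have density at least~$B$. Each such vertex removes one of the jumps charged to its chain. So jumps have density at most $W-z$.

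\subsection{Encoding the vertices labeled 0}

Put $\delta=\log1.43$ and $\gamma=-\log0.63$.

\begin{lem}\label{lemcode}
Let $G[C]$ have maximum degree at most~3, and give each of its edges a number $\eta_e\in[0,1]$. For independent $X\subseteq C$, define
$$c(X)=|C|-\delta\sum_{e\cap X\neq\emptyset}\eta_e+\gamma\sum_{e\cap X=\emptyset}\eta_e.$$
Then $\sum_X2^{-c(X)}\leq1$.
\end{lem}

\pr The sum is convex in $\eta$, so we may assume that $\eta$ is the indicator of a spanning subgraph~$H$. Give an independent set of $H$ a factor $r=1.43$ for each edge it meets and a factor $s=0.63$ for each other edge. Let $\mathcal{Z}(H)$ be the total weight of these sets. It suffices to show that $\mathcal{Z}(H)\leq2^{|C|}$.

This is an antiferromagnetic two-spin model. For such models, Sah, Sawhney, Stoner and Zhao~\cite{SSSZ} prove that every graph $H$ without isolated vertices satisfies
$$\mathcal{Z}(H)\leq\prod_{uv\in E(H)}\mathcal{Z}(K_{d(u),d(v)})^{1/(d(u)d(v))}.$$
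Isolated vertices contribute a factor~2 each. So we only need $\mathcal{Z}(K_{i,j})\leq2^{i+j}$ for $1\leq i\leq j\leq3$. We have $\mathcal{Z}(K_{i,j})=(r^i+s^i)^j+(r^j+s^j)^i-s^{ij}$. For $(i,j)=(1,1)$, $(1,2)$, $(1,3)$, $(2,2)$, $(2,3)$ and $(3,3)$, this is below $3.5$, $6.3$, $11.7$, $12$, $25$ and $63.97$.~\fdm

\subsection{Putting it together for weighted graphs}

\begin{lem}\label{lembip}
For any $\theta>0$, in time $O^*(2^{\theta n})$ we can either solve \wis{} or conclude that $f>\theta n$.
\end{lem}

\pr The algorithm of~\cite{GGHNW} finds in time $O^*(2^k)$ a set of at most $k$ edges whose removal leaves a bipartite graph, if one exists. Take $k=\lfloor\theta n\rfloor$. If there is no such set then $f>\theta n$, since removing the free edges leaves a bipartite graph. Otherwise, delete one end of each of these edges in all possible ways. One of the resulting bipartite graphs contains $I$, and each is solved by a maximum flow.~\fdm

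\begin{theo}\label{thw3}
\wis{} with arbitrary real weights can be solved in time $O^*(1.0849^n)$ in graphs of maximum degree at most~3.
\end{theo}

\pr Let $\theta=0.1175$, so that $2^\theta<1.0849$. By Lemma~\ref{lembip} we may assume that $\varphi:=f/(3n/2)$ exceeds $2\theta/3$. We run the sweeps of both rules and keep the better output. In both, each jump is a star with one leaf and prices $a=b=1$. It costs nothing if it is free and~1 otherwise.

With Rule~1, each edge is a jump with probability at most $2w/3$ at every time. The mean cost is thus at most $(1-\varphi)wn$. This is below $\theta n$ if $\varphi\geq0.12$, so assume that $\varphi<0.12$.

For Rule~2, put $p=2(W-z)/3$ and $q=2B/3$. At a given time, let $p_e$ be the probability that $e$ is a jump, and $q_e$ the probability that both its ends are in~$C$. By Lemma~\ref{lemtr} and~(\ref{eqtests}),
$$\E|C|\leq zn<0.09n,\qquad p_e\leq p,\qquad p_e-q_e\leq p-q.$$
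We use the function $c$ of Lemma~\ref{lemcode} with $\eta_e=\min(1,q/q_e)$. The number $q_e$ can be computed, since each label depends on boundedly many bits.

A free edge contributes at most $\gamma q$ to the mean cost. Any other edge contributes $p_e-\delta\min(q,q_e)$, which is at most $p-\delta q$. This is clear if $q_e\geq q$. Otherwise, write it as $(1-\delta)p_e+\delta(p_e-q_e)$. By (\ref{eqw}) and~(\ref{eqL}), $p-\delta q>0$. As $m\leq3n/2$ and $z\leq2B$, the mean cost divided by $n$ is at most
$$z+(1-\varphi)(W-z-\delta B)+\varphi\gamma B\leq(1-\varphi)W-\kappa B,$$
where $\kappa=0.516-3.183\varphi\leq\delta-(2+\delta+\gamma)\varphi$.

In our range of $\varphi$ we have $0<\kappa<(1-\varphi)/2$. Comparing chain by chain gives
$$(1-\varphi)W-\kappa D\leq(1-\varphi)w-\kappa(N_3-N_4).$$
Indeed, $N_3-N_4$ counts the chains of length at least~3. The two sides differ only for even lengths $\ell\geq4$, where the right side is larger by $(1-\varphi)/2-\kappa$.

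After we insert the bound~(\ref{eqL}) on $L$, the estimate increases with $N_3$ and decreases with~$N_4$. Lemma~\ref{lemnum} therefore bounds it by
$$0.13259(1-\varphi)-0.0178\kappa<0.12341-0.0759\varphi<\theta.$$
Section~\ref{secderand} completes the proof.~\fdm

\section{Graphs of average degree at most 3}\label{secavg}

Without weights, Lemma~\ref{lembip} can be replaced by vertex cover algorithms. Let $\mu$ be $k$ minus the optimum of the linear relaxation of vertex cover. Harris and Narayanaswamy~\cite{HN} solve vertex cover with parameter $k$ deterministically in time $O^*(e^{\sigma\mu+\tau k})$, for each of the following pairs $(\sigma,\tau)$:
\begin{align*}
H_4&=(0.59394,\ 0.039361), & H_5&=(0.379406,\ 0.097471),\\
H_6&=(0.166944,\ 0.166214), & H_7&=(0,\ \ln1.25284).
\end{align*}
The first three come from their procedures for branching on degrees 4, 5 and~6, and the last is their main theorem.

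The Nemhauser--Trotter reduction~\cite{NT} deletes vertices until the relaxation has optimum $n/2$. After it, trying increasing values of $k$ solves \is{} in time
\begin{equation}\label{eqvc}
O^*\bigl(\exp(\sigma(n/2-\alpha)+\tau(n-\alpha))\bigr).
\end{equation}

\begin{theo}
\is{} can be solved in time $O^*(1.0787^n)$ in connected graphs of average degree at most~3.
\end{theo}

\pr Exhaustively apply the Nemhauser--Trotter reduction and the usual reductions for vertices of degree at most~2, including folding~\cite{BEPR}. Each replaces the graph by a minor, so the cycle rank does not increase. The resulting graph has $n'$ vertices, all of degree at least~3. With $k=\sum_v(d(v)-3)$, it satisfies $n'+k\leq2(m-n)\leq n$. From now on $I$ and $\alpha$ refer to this graph.

Replace each vertex $v$ by a path of $d(v)-2$ nodes, and distribute its edges among them so as to get a cubic graph on $n'+k$ nodes. Label it by Rule~1 and Lemma~\ref{lemtr}. By~(\ref{eqw}), each edge is a jump with probability at most $p=0.0884$. Give $v$ the label of its first node.

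Each original edge that is a jump becomes a star with prices $a=b=1$. If the path of $v$ contains a jump, we add the star with center $v$, leaves $N(v)$ and prices $a=\log(3/2)$, $b=\log3$. These stars contain every edge whose ends have different labels. Charging each star to its jumps, the mean cost is at most
$$p\sum_{v\in I}\Bigl(d(v)+(d(v)-3)\log\frac32\Bigr)+p\sum_{v\notin I}(d(v)-3)\log3=p(3\alpha+k\log3).$$
In natural logarithms, the exponents of this sweep and of~(\ref{eqvc}) with $H_4$ are at most
$$0.18383\alpha+0.09712k\qquad\text{and}\qquad0.33634n'-0.6333\alpha.$$
Their average with weights $0.775$ and $0.225$ is at most $0.0757(n'+k)$, and $0.0757<\ln1.0787$. So either the vertex cover algorithm finishes within the stated time, or the sweep finds $I$ within it.~\fdm

\section{Graphs of degree at least 4}

Label each edge $uv$ of the $d$-regular tree by the sign of $X_u+X_v$. Label each vertex $v$ by the majority of its edges, with ties decided by the sign of~$X_v$. In the sweep, the star with center $v$ has as leaves the neighbors $u$ with $y_{uv}\neq y_v$, if there are any. An edge whose ends have different labels differs from one of them, so it lies in a star.

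Let $P_j$ be the probability on the tree that a vertex and $j$ given edges at it do not all have the same label. By Lemma~\ref{lemtr}, the mean cost of each frontier is at most
\begin{equation}\label{eqstar}
aP_d\,\alpha+b\sum_{v\notin I}P_{j(v)},\qquad j(v)=|N(v)\cap I|.
\end{equation}
The increment $P_j-P_{j-1}$ is the probability that the $j$th edge is the first to disagree with the vertex. By exchangeability this decreases with $j$, so $P_j$ is concave.

The $d$ sums $X_u+X_v$ at a vertex have common correlation $r=1-(1-1/\sqrt{d-1})^2/2$. Let $U=\Phi(Z\sqrt{r/(1-r)})$, where $Z$ is a standard Gaussian with distribution function~$\Phi$. Then
\begin{equation}\label{eqP}
P_j=1-\sum_{k=0}^d\binom dk\frac{\binom{\max(k,d-k)}{j}}{\binom dj}\,\E\bigl[U^k(1-U)^{d-k}\bigr].
\end{equation}

\begin{theo}
\wis{} with arbitrary real weights can be solved in time $O^*(1.1706^n)$ in graphs of maximum degree at most~4.
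\end{theo}

\pr For $d=4$, formula~(\ref{eqP}) gives $P_3\approx0.20333$ and $P_4\approx0.24685$. Take $a=b=1$. Concavity gives $P_j\leq P_4-(4-j)(P_4-P_3)$, and $\sum_{v\notin I}(4-j(v))\geq2f$. So (\ref{eqstar}) is at most $0.2469n-0.087f$. By Lemma~\ref{lembip} we may assume that $f>0.2272n$. The mean cost is then below $0.2272n$, and $2^{0.2272}<1.1706$.~\fdm

\begin{theo}
\is{} can be solved in time $O^*(c^n)$, with $c=1.1331$, $1.1625$, $1.1818$ and $1.1923$, in graphs of maximum degree at most 4, 5, 6 and~7, and with $c=1.1986$ in arbitrary graphs.
\end{theo}

\pr First let the maximum degree be at most $d\leq8$, and apply the Nemhauser--Trotter reduction. By concavity $P_j\leq\nu+\lambda j$, where $\nu=2P_1-P_2$ and $\lambda=P_2-P_1$. The table gives $P_d$, $\nu$ and $\lambda$, computed from~(\ref{eqP}) and rounded up, and our choices of a threshold $\alpha_0$ and a pair $(\sigma,\tau)$.
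$$
\begin{array}{c|ccc|cc|c}
d&P_d&\nu&\lambda&\alpha_0&(\sigma,\tau)&\text{exponent}\\ \hline\hline
4&0.2469&0.0122&0.0678&0.3340&H_4&0.1249\\
5&0.3296&0.0146&0.0805&0.2867&H_5&0.1505\\
6&0.3958&0.0229&0.0892&0.2486&H_6&0.1670\\
7&0.4501&0.0247&0.0957&0.2204&H_7&0.1758\\
8&0.4955&0.0303&0.1007&0.1967&H_7&0.1811
\end{array}
$$
If $\alpha\geq\alpha_0n$, then (\ref{eqvc}) has exponent at most $\sigma(1/2-\alpha_0)+\tau(1-\alpha_0)$ per vertex.

Otherwise put $x=P_d\alpha_0$ and $y=\nu(1-\alpha_0)+\lambda d\alpha_0$. Since $\sum_vj(v)\leq d\alpha$ and $\lambda d>\nu$, the bound~(\ref{eqstar}) is at most $(ax+by)n$. Choosing $2^{-a}=x/(x+y)$ gives the sweep the exponent
$$x\ln\frac{x+y}x+y\ln\frac{x+y}y.$$
In each row both exponents are below the last entry, which is below $\ln c$. For $d=8$ this gives $c=1.1986$.

In an arbitrary graph, branch on vertices of degree at least~9 until none is left. The two branches delete one vertex and at least ten vertices, and $1.1986^{-1}+1.1986^{-10}<1$.~\fdm

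\section{Short weights}\label{secshort}

We now show how far we can carry the announced \#3-SAT algorithms toward the weighted problem. The repeated use of Chinese remaindering is borrowed from Kedlaya and Umans~\cite{KU}.

\begin{prop}\label{propshort}
Assume that \#3-SAT on $N$ variables can be solved in time $2^{o(N)}$. Then, for every $\epsilon>0$, \wis{} with integer weights $w_v\in[1,M]$ can be solved in time $O^*(2^{\epsilon n}M^{O(1)})$ in arbitrary graphs.
\end{prop}

\pr We may assume that $M\leq2^n$. Branching on vertices of large degree leaves $O(2^{\epsilon n/2})$ instances of bounded degree. For each, let $F(x)=\sum_J\prod_{v\in J}x_v$, summed over its independent sets. At $x_v=2^{(n+1)w_v}$, the value of $F$ has $O(n^2M)$ bits and reveals the optimal weight. An optimal set then follows by self-reduction.

It suffices to compute this value modulo the primes up to $O(n^2M)$. For each such prime, replace every $x_v$ by its residue. The new integer value of $F$ has $O(n^2)$ bits, so it suffices to compute it modulo the primes $p=O(n^2)$.

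Fix such a $p$. Delete the vertices with $x_v\equiv0$, and write $x_v\equiv g^{e_v}$ for the others, with $g$ a primitive root and $0\leq e_v<p$. We must count the independent sets $J$ with each possible value of $\sum_{v\in J}e_v$.

In base $\lceil\sqrt n\rceil$, each $e_v$ has boundedly many digits. For each position and digit, count the vertices of $J$ that have this digit there. This takes $O(n)$ Boolean gates in total, and combining the $O(\sqrt n)$ counts takes $o(n)$ more. Testing independence also takes $O(n)$ gates. So each required number is the number of solutions of a 3-CNF formula on $O(n)$ variables.~\fdm

\section{Conclusion}

In maximum degree~3, the bound of~\cite{BEPR} now holds, with a smaller base, for arbitrary real weights. Without weights, the same sweeps improve its statement for average degree~3 and the branching bounds for maximum degrees 4 to~7. We have not extended Theorem~\ref{thw3} to average degree~3, and our bounds for degrees 4 to~7 concern maximum degree only.

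The statement one would most like is a $2^{o(n)}$ algorithm for arbitrary weights. We have not obtained it, even assuming a subexponential algorithm for \#3-SAT. Proposition~\ref{propshort} reaches weights of $o(n)$ bits, and longer weights remain open.

\end{document}
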